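\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\sloppy

\title[The panted cobordism group without height control]{The panted cobordism group of cusped hyperbolic $3$-manifolds without height control}
\author{Claude}
\date{Autonomous unpublished manuscript}

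\begin{abstract}
We compute the $(R,\epsilon)$-panted cobordism group of an oriented cusped hyperbolic $3$-manifold $M$, with no restriction on how far curves and pants enter the cusps. For all $\epsilon$ outside a discrete set and all large $R$, it is the direct sum of $H_1(\SO(M);\Z)$ and an explicitly presented group that does not depend on $R$. The second summand is often nontrivial, for example for the figure-eight knot complement, which gives a negative answer to a question of Sun. We also extend Sun's isomorphism with $H_1(\SO(M);\Z)$ from logarithmic heights to all heights between a constant and $R$ minus a constant.
\end{abstract}

\maketitle

\section{Introduction}

The good pants construction builds surfaces in a hyperbolic manifold out of pairs of pants whose cuffs have nearly the same large length $2R$. Kahn and Markovic introduced it to prove the surface subgroup theorem \cite{KM1}. Their solution of the Ehrenpreis conjecture \cite{KM2} added a homology theory, in which good curves are taken modulo boundaries of good pants (see \cite{Luo} for an effective version). Liu and Markovic \cite{LM} computed the integral form of this theory, the \emph{panted cobordism group} $\Omega_{R,\epsilon}(M)$, for closed oriented hyperbolic $3$-manifolds. They showed that a natural homomorphism
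$$\Phi:\Omega_{R,\epsilon}(M)\to H_1(\SO(M);\Z)$$
to the homology of the frame bundle is an isomorphism.

If $M$ has cusps, a good curve can climb into a cusp to a height of almost $R$. Kahn and Wright \cite{KW} constructed nearly geodesic surfaces in this setting by cutting off at a height of order $\ln R$. Sun \cite{Sun1} considered the group $\Omega^{h,h'}_{R,\epsilon}(M)$ formed by curves of height at most $h$ modulo relations coming from pants of height at most $h'$. He proved that $\Phi$ is an isomorphism on this group when $h=\alpha\ln R$ and $h'=\beta\ln R$, where $\alpha\geq4$, $\beta\geq\alpha+3$, and $R$ is large in terms of $M$, $\epsilon$ and $\alpha$. This result is an input to his work on virtual domination \cite{Sun2,Sun3}, and we know of no later improvement of it. He also asked whether the group $\Omega_{R,\epsilon}(M)$ with no height control is isomorphic to $H_1(\SO(M);\Z)$ for small $\epsilon$ and large $R$ \cite[Question 1.2]{Sun1}.

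Our first result extends Sun's theorem to all heights except for a bounded interval at each end of $[0,R]$.

\begin{theorem}\label{main1}
For any oriented cusped hyperbolic $3$-manifold $M$, there is a constant $C_M$ with the following property. For any $\epsilon\in(0,10^{-2})$ there are $h_0,R_0>0$, depending only on $M$ and $\epsilon$, such that
$$\Phi:\Omega^{h,h'}_{R,\epsilon}(M)\to H_1(\SO(M);\Z)$$
is an isomorphism whenever $R>R_0$,
$$h_0\leq h\leq R-\ln\frac1\epsilon-C_M\qquad\text{and}\qquad h+h_0\leq h'\leq\infty.$$
\end{theorem}

The curves above this range contribute a new summand. To describe it, let $\Gamma<\SL_2(\C)$ be the preimage of $\pi_1(M)$. For the $j$-th cusp, let $\Gamma_j$ be a conjugate of $\Gamma$ for which the horoball $\{z>1\}$ in the upper half space covers that cusp. Write $c(g)$ for the lower left entry of a matrix $g$, and put $\mathscr C_j=\{c(g)\ |\ g\in\Gamma_j\}\setminus\{0\}$.

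\begin{definition}\label{defD}
For $0<\epsilon\leq10^{-2}$, the abelian group $D_\epsilon(M)$ has a generator $\gen c$ for each $c$ in the disjoint union of the sets $\mathscr C_j$. Its relations are the following, within each $\mathscr C_j$.
\begin{enumerate}
\item[(D1)] $\gen{-c}=-\gen c$.
\item[(D2)] $\gen c=\gen{c'}$ if $c'=e^\theta c$ for some $\theta\in\C$ with $|\theta|<2\epsilon$.
\item[(D3)] $\gen{c_1}+\gen{c_2}+\gen{c_3}=0$ if $c_i=c(g_i)$ for some $g_i\in\Gamma_j$ with $g_1g_2g_3=1$, and
$$\frac{e^{\theta_1}}{c_1}+\frac{e^{\theta_2}}{c_2}+\frac{e^{\theta_3}}{c_3}=0\quad\text{for some }\theta_i\in\C\text{ with }|\theta_i|<\epsilon.$$
\end{enumerate}
\end{definition}

A different choice of cusp neighborhoods or of $\Gamma_j$ multiplies $\mathscr C_j$ by a scalar, so it does not affect $D_\epsilon(M)$. This group is finitely generated (Lemma \ref{largec}), and it surjects onto $D_{\epsilon'}(M)$ when $\epsilon<\epsilon'$.

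\begin{theorem}\label{main2}
Let $M$ be an oriented cusped hyperbolic $3$-manifold and let $0<\epsilon<\epsilon'\leq10^{-2}$. For all sufficiently large $R$, we have $\Omega_{R,\epsilon}(M)\cong H_1(\SO(M);\Z)\oplus\ker\Phi$, and the natural map $D_\epsilon(M)\to D_{\epsilon'}(M)$ is a composition of surjections
$$D_\epsilon(M)\to\ker\Phi\to D_{\epsilon'}(M).$$
Moreover, for every $\epsilon\in(0,10^{-2})$ outside a set that can accumulate only at $0$, and all sufficiently large $R$,
$$\Omega_{R,\epsilon}(M)\cong H_1(\SO(M);\Z)\oplus D_\epsilon(M).$$
\end{theorem}

All these groups are finitely generated. So the answer to Sun's question is negative for $M$ as soon as $D_\epsilon(M)\neq0$ for one value of $\epsilon$. The next theorem shows that this happens in every commensurability class.

\begin{theorem}\label{main3}
Let $M$ be an oriented cusped hyperbolic $3$-manifold.
\begin{enumerate}
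\item If $M$ is the figure-eight knot complement, then $D_\epsilon(M)$ is infinite for every $\epsilon\leq10^{-2}$.
\item The rank of $D_\epsilon(M)$ tends to infinity as $\epsilon\to0$ if $M$ is arithmetic. The same holds if $M$ has integral traces and no two units of its trace field have sum $1$.
\item If $\Gamma$ is contained in $\SL_2(\mathcal O)$ for the ring of integers $\mathcal O$ of an imaginary quadratic field, there is a constant $C$ such that the following hold for all small $\epsilon$. The rank of $D_\epsilon(M)$ is at least $\epsilon^{-2/3}/C$. For large $R$, the map $\Phi$ is not injective on $\Omega^{h,h'}_{R,\epsilon}(M)$ whenever $h'\geq h\geq R-\frac13\ln\frac1\epsilon+C$.
\item $M$ always has a finite cover $M'$ such that $D_\epsilon(M')$ is infinite for every $\epsilon\leq10^{-2}$.
\end{enumerate}
\end{theorem}

By (3), the term $\ln\frac1\epsilon$ in Theorem \ref{main1} is optimal up to a factor of at most $3$. We do not settle the following question, which Lemma \ref{exact} reduces to a Diophantine problem about the sets $\mathscr C_j$.

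\begin{question}
Is there an oriented cusped hyperbolic $3$-manifold with $D_\epsilon(M)=0$ for all $\epsilon$?
\end{question}

The proof of Theorem \ref{main1} follows the plan of \cite{KM2,LM,Sun1}. Splitting, swapping, tripods and the use of a conjugated triangular generating set all come from these papers, and Sun already lowered a cusp excursion by cutting it at its top. We do not use their theorems, since we need different height bounds. The main new tools are a connection principle with bounded intermediate height and a swapping lemma that holds at every height. Working with traces also lets us dispense with the rotation and antirotation lemmas of \cite{LM}. For Theorem \ref{main2}, we write a very high curve as the product of a large parabolic element and a bounded element. This description of deep excursions is well known, see for example \cite{Kuh,HY}. The new point is that the lower left entry of the bounded element gives a cobordism invariant.

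Sections \ref{prepants} and \ref{prehyp} fix the notation and record some estimates. Section \ref{connection} contains the connection principle, and Section \ref{construction} contains the constructions based on it. In Section \ref{control} we treat heights up to $R$ minus a constant depending on $\epsilon$. We prove Theorems \ref{main1} and \ref{main2} in Section \ref{nocontrol}, and Theorem \ref{main3} in Section \ref{examples}.

\section{Preliminary on good curves and good pants}\label{prepants}

\subsection{Heights and panted cobordism groups}
Fix disjoint horospherical neighborhoods of the cusps of $M$. The \emph{height} $\hgt(p)$ of a point is its distance from the complement of these neighborhoods, and $p$ is \emph{thick} if $\hgt(p)=0$. The height of a geodesic is the maximum over its points, and the height of a pair of pants is the maximum over its cuffs. An \emph{excursion} of a closed geodesic is a component of its part of positive height. An excursion of height $H$ has length between $2H$ and $2H+2\ln2$, and every closed geodesic contains a thick point.

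A \emph{good curve} is an oriented closed geodesic, not necessarily primitive, whose complex length is within $2\epsilon$ of $2R$. An oriented pair of pants in $M$ is \emph{good} if its three complex half lengths are within $\epsilon$ of $R$; see \cite[Section 2.1]{Sun1}. We always assume that $R$ is large.

Let $Z^h$ be the abelian group generated by the good curves of height at most $h$, with the relations $\bar\gamma=-\gamma$. Let $B^h\subset Z^h$ be generated by the boundaries of good pants of height at most $h$. As in \cite[Section 2.3]{Sun1}, for $h\leq h'\leq\infty$ we put
$$\Omega^{h,h'}_{R,\epsilon}(M)=Z^h/(Z^h\cap B^{h'}),\qquad \Omega_{R,\epsilon}(M)=Z^\infty/B^\infty.$$
We usually omit $R$, $\epsilon$ and $M$. Note that $\Omega^{h,h'}$ is a subgroup of $\Omega^{h',h'}$. An equation \emph{holds at height $h'$} if it holds in $\Omega^{h',h'}$.

\subsection{Good elements}
Let $G=\SL_2(\C)$. Then $\SO(M)=\Gamma\backslash G$, and $H_1(\SO(M);\Z)$ is the abelianization of $\Gamma$ because $G$ is simply connected. Call $A\in\Gamma$ \emph{good} if
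$$\tr A=-2\cosh\lambda\quad\text{for some $\lambda\in\C$ with }|\lambda-R|<\epsilon.$$
Such an element has complex translation length $2\lambda$. So good curves correspond bijectively to conjugacy classes of good elements.

\begin{lemma}\label{tracecriterion}
Three good curves form the oriented boundary of a good pair of pants if and only if they are represented by good elements $A_1,A_2,A_3$ with $A_1A_2A_3=1$.
\end{lemma}

\begin{proof}
This is standard, and we recall where the sign comes from. An oriented geodesic determines a lift $J\in G$ of the half turn about it, and $\tr(J'J^{-1})=2\cosh\mu$ for two oriented geodesics at complex distance $\mu$. Orient the three seams of a pair of pants cyclically, and let $J_1,J_2,J_3$ be their half turns. The elements $J_iJ_{i+1}^{-1}$ represent the cuffs and have product $1$. At each cuff one seam arrives and the other leaves, so the trace is $2\cosh(\mathbf{hl}+\pi i)=-2\cosh\mathbf{hl}$, where $\mathbf{hl}$ is the half length. Conversely, a triple of good elements with product $1$ is irreducible, so its traces $-2\cosh\lambda_i$ determine it up to conjugacy. It is therefore the holonomy of the skew pair of pants with half lengths $\lambda_i$.
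\end{proof}

We write $[A]$ for the cobordism class of the curve of a good element $A$. Then $[A^{-1}]=-[A]$, and
\begin{equation}\label{pants}
[AB]=[A]+[B]\quad\text{if $A$, $B$ and $AB$ are good.}
\end{equation}
This equation holds at the maximal height of the three curves. The homomorphism $\Phi$ sends $[A]$ to the class of $A$ in the abelianization of $\Gamma$, and it is well defined by Lemma \ref{tracecriterion}. It is the map of \cite{LM,Sun1}, since the extra full rotation in their canonical lift accounts for the minus sign in the trace.

\section{Preliminary on hyperbolic geometry}\label{prehyp}

Let $o=(0,1)\in\C\times\mathbb R_+=\mathbb H^3$. We use the operator norm, so $d(o,so)=2\ln\|s\|$ for $s\in G$. Let $E_{ij}$ be the matrix units, and put
$$a_\tau=\mat{\tau}{0}{0}{1/\tau},\quad n_u=\mat1u01,\quad n^-_u=\mat10u1,\quad w=\mat0{-1}10,\quad \ell(\tau)=2\ln|\tau|.$$
The stabilizer of $\infty$ in $\Gamma_j$ is $\{\pm n_u\ |\ u\in\Lambda_j\}$ for a lattice $\Lambda_j\subset\C$. Fix $r_M\geq1$ such that every point of $\C$ is within $r_M$ of each $\Lambda_j$.

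A \emph{frame} is a point $X=\Gamma x$ of $\SO(M)$, and its height is that of $xo$. A \emph{segment} from $X$ to $Y$ is an element $s\in G$ with $Xs=Y$. Its height is that of the geodesic $[xo,xso]$. Segments are concatenated by multiplying matrices. A \emph{loop} $s$ at $X$ is a segment from $X$ to $X$, and it determines the conjugacy class of $xsx^{-1}\in\Gamma$. If this class is good, we call $s$ good and write $[s]$ for its cobordism class.

\begin{definition}
A segment $s$ is \emph{$\theta$-straight of size $\tau$} if $|\tau|\geq1$ and $s=\nu a_\tau\nu'$ for some $\nu,\nu'\in G$ with $\|\nu-1\|,\|\nu'-1\|\leq\theta$.
\end{definition}

Until the end of Section \ref{control}, the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{straight}
The following hold for all small $\theta$.
\begin{enumerate}
\item A product of at most five $\theta$-straight segments is $O(\theta)$-straight, and its size is the product of their sizes. Its geodesic stays $O(\theta)$-close to the broken geodesic formed by the factors, when both are parametrized by arc length.
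\item If $s$ is $\theta$-straight of size $\tau$ and $|\tau|^2\geq1/\theta$, then $s=\tau(E_{11}+O(\theta))$. Conversely, if $s\in G$ has this form, then it is $O(\theta)$-straight of size $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to consider two factors $s_i=\nu_ia_{\tau_i}\nu_i'$. Write $\nu_1'\nu_2=n^-_xa_tn_y$ with $x,y,t-1=O(\theta)$. Then
$$s_1s_2=(\nu_1n^-_{x/\tau_1^2})\,a_{\tau_1t\tau_2}\,(n_{y/\tau_2^2}\nu_2').$$
The corner $s_1o$ is $O(\theta)$-close to $\nu_1n^-_{x/\tau_1^2}a_{\tau_1}o$, and the last assertion follows from the convexity of distance. The first part of (2) is immediate. For the converse, use $\mat pq{q'}{p'}=n^-_{q'/p}a_pn_{q/p}$, and note that $\det s=1$ forces $|\tau|$ to be large.
\end{proof}

\begin{lemma}\label{heightbound}
A product of $m$ segments of height at most $H$ has height at most $H+m-1$. If $m\leq4$ and the product is a good loop, then its closed geodesic has height at most $H+8$.
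\end{lemma}

\begin{proof}
Triangles in $\mathbb H^3$ are $1$-thin and the height is $1$-Lipschitz, which gives the first claim. Let $A$ be good, let $p\in\mathbb H^3$, and let $q$ be the projection of $p$ to the axis of $A$. Quadrilaterals are $2$-thin, so any point of $[q,Aq]$ at distance more than $2$ from both ends is within $2$ of $[p,Ap]$. Hence $[q,Aq]$ lies in the $5$-neighborhood of $[p,Ap]$.
\end{proof}

\section{Connection principle with bounded height}\label{connection}

In \cite[Theorem 4.1]{Sun1}, the endpoints must be lower than a fixed fraction of the length, and the segment may reach a logarithmic height. We need no counting, and this allows us to remove both restrictions.

\begin{theorem}\label{connect}
For any small $\delta>0$ there is $T=T(M,\delta)$ with the following property. Let $X,Y$ be frames, and let $N$ be a $2\times2$ matrix of rank one with
$$2\ln\|N\|\geq\hgt(X)+\hgt(Y)+T.$$
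Then there is a segment $s$ from $X$ to $Y$ with $\|s-N\|\leq\delta\|N\|$. Moreover, the point of its geodesic at distance $t$ from the beginning and $t'$ from the end has height at most
$$\max\{\hgt(X)-t,\ \hgt(Y)-t',\ 0\}+T.$$
\end{theorem}

\begin{proof}
After rotating $X$ and $Y$ by elements of $\mathrm{SU}(2)$, we may assume that $N=\tau E_{11}$. Let $\theta$ be a small absolute multiple of $\delta$. Take a frame $Z$ tangent to a closed geodesic. The orbit $\{Za_\sigma\ |\ \sigma\in\C^*\}$ is compact. Let $\mathcal K$ be a compact set containing this orbit and all thick frames. The frame flow is mixing \cite{Moo}, so we can cover $\mathcal K$ by finitely many small open sets and find $t_0$ such that any two frames of $\mathcal K$ are joined by a $\theta$-straight segment of size $e^{t_0/2}$. These segments have bounded height.

Suppose that $X$ is in a cusp. After a rotation of norm distance at most $\theta$ from $1$, its direction makes an angle $\varphi\geq\theta$ with the upward vertical. Along the resulting geodesic ray, the vertical coordinate is
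$$z(t)=\frac{z(0)}{\cosh t-\cos\varphi\sinh t}\leq\frac{2z(0)e^{-t}}{1-\cos\theta}.$$
So there is $C=C(\theta)$ such that the height is at most $\hgt(X)-t+C$ until the ray reaches the thick part, which it does by time $\hgt(X)+C$. This gives a $\theta$-straight segment from $X$ to a thick frame $X'$. In the same way we get one from a thick frame $Y'$ to $Y$. We use the trivial segment if $X$ or $Y$ is thick.

Let $s$ be the product of five segments
$$X\to X'\to Z\to Za_\sigma\to Y'\to Y.$$
The second and fourth have size $e^{t_0/2}$, and the third is $a_\sigma$, with $\sigma$ chosen so that the five sizes have product $\tau$. We have $|\sigma|\geq1$ if $T\geq2C+2t_0$. The three middle segments have height bounded in terms of $M$ and $\delta$. Both conclusions now follow from Lemma \ref{straight} when $T$ is large.
\end{proof}

\section{Geometric constructions}\label{construction}

We choose constants in the following order. Given $\epsilon$, let $\eta$ be a small absolute multiple of $\epsilon$, and let $\delta$ be a small absolute multiple of $\eta$. Next, take $T\geq20$ that satisfies Theorem \ref{connect} and $e^T\geq r_M/\delta^2$. Finally, take $R$ large. A frame is \emph{low} if its height is at most $T$.

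We write $s\approx N$ if $\|s-N\|=O(\delta)\|N\|$, and \emph{straight} means $O(\delta)$-straight. Each straight segment below arises from a bounded number of operations, so we can choose $\delta$ such that all of them are $\eta$-straight. Likewise, we choose $\eta$ such that all loops below with trace $-e^R(1+O(\eta))$ are good. In particular, a loop that is $O(\eta)$-straight of size $-e^R$ is good. Note that $s\approx N$ implies $s^{-1}\approx\operatorname{adj}N$, where $\operatorname{adj}$ denotes the adjugate.

\begin{lemma}[Splitting]\label{split}
Let $X,Y$ be frames with $\hgt(X)+\hgt(Y)+T\leq R$, and let $|\tau|,|\tau'|\in[\frac12e^{R/2},2e^{R/2}]$. There is a segment $m$ from $Y$ to $X$, of height at most $\max\{\hgt(X),\hgt(Y)\}+T$, with the following property. If $s:X\to Y$ and $s':Y\to X$ are $\theta$-straight of sizes $\tau$ and $\tau'$, where $\delta\leq\theta=O(\eta)$, then $sm$ and $m^{-1}s'$ have traces $-e^R(1+O(\theta))$. If $ss'$ is also good, then
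$$[ss']=[sm]+[m^{-1}s'].$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{connect} to $N=-e^R\mat{1/\tau}{1/\tau}{1/\tau'}{1/\tau'}$, whose norm is at least $e^{R/2}$. Up to errors $O(\theta e^R)$, the two traces are $\tau N_{11}$ and $\tau'N_{22}$. The last equation is \eqref{pants}.
\end{proof}

The important feature of the next lemma is that the lower bound on the lengths does not depend on the heights of the segments.

\begin{lemma}[Swapping]\label{swap}
Let $X,Y$ be low frames, and suppose that $\tau\sigma=-e^R$ and $\ell(\tau),\ell(\sigma)\geq10T$. Let $g,g':X\to Y$ be $\eta$-straight of size $\tau$, and let $b,b':Y\to X$ be $\eta$-straight of size $\sigma$. If all four have height at most $H$, then
$$[gb]-[gb']=[g'b]-[g'b']\quad\text{at height }H+5T.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $l=\ell(\sigma)\leq R$. Put $\rho=e^{R/2}/|\sigma|$, so that $\ell(\rho)=R-l$. Fix $b,b'$ and write $\Delta(g)=[gb]-[gb']$. Let $H'=\max\{H+1,3T\}$.

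A \emph{head} is an $\eta$-straight segment of size $\rho$ and height at most $H'$ that starts at $X$. A \emph{tail} is such a segment that ends at $Y$. The \emph{level} of a head or tail is the height of its other endpoint. Every level is at most $T+(R-l)+1\leq R-8T$.

{\bf Step I.} Let $\alpha:X\to Z$ be a head. Let $r:Z\to Y$ be $O(\eta)$-straight of size $\tau/\rho$ and of height at most $H'+T+1$. The sizes of $b\alpha$, $b'\alpha$ and $r$ have modulus $e^{R/2}$. So Lemma \ref{split} gives one segment $m$, independent of $r$, that splits both $(b\alpha)r$ and $(b'\alpha)r$. Hence
$$\Delta(\alpha r)=[b\alpha m]-[b'\alpha m].$$
Thus $\Delta(\alpha r)$ depends only on $\alpha$, and we denote it by $\Delta(\alpha)$. In the same way we define $\Delta(\beta)$ for a tail $\beta$. By Lemma \ref{heightbound}, the pants used here have height at most $H'+T+10\leq H+5T$.

{\bf Step II.} Let $\alpha$ be a head of level $z$. Theorem \ref{connect} gives a straight segment $r=\nu a_{\tau/\rho}\nu'$ from its endpoint to $Y$. Write $r=\mu\beta$ with $\mu=\nu a_{\tau/\rho^2}$ and $\beta=a_\rho\nu'$. Since $\ell(\tau/\rho^2)=l\geq10T$, the height of $\beta$ is at most
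$$\max\{z-l,T\}+T+1\leq\max\{z-1,3T\}.$$
So $\beta$ is a tail of level at most $\max\{z-1,3T\}$, and $\Delta(\alpha)=\Delta(\alpha\mu\beta)=\Delta(\beta)$. The same argument replaces a tail by a head. Errors do not accumulate when we repeat it, because each new head or tail is cut from a new output of Theorem \ref{connect}. Therefore every head has the same value of $\Delta$ as some head of level at most $3T$, and also as some tail of level at most $3T$.

{\bf Step III.} Suppose that a head $\alpha$ and a tail $\beta$ have levels at most $3T$. Since $l\geq7T$, Theorem \ref{connect} joins them by a straight segment $\mu$ of size $\tau/\rho^2$ and height at most $4T$. So $\Delta(\alpha)=\Delta(\alpha\mu\beta)=\Delta(\beta)$. By Step II, $\Delta$ takes the same value on all heads. Finally, $g=\nu a_\tau\nu'$ begins with the head $\nu a_\rho$, and similarly for $g'$. Hence $\Delta(g)=\Delta(g')$.
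\end{proof}

\begin{lemma}[Triangles]\label{triangle}
Let $X$ be a low frame, and suppose that $|\tau_i\tau_j/\tau_k|\geq e^{4T}$ whenever $\{i,j,k\}=\{1,2,3\}$. There are loops $g_1$, $g_2$ and $g_3=g_1g_2$ at $X$, of height at most $3T$, with $g_i\approx\tau_iE_{12}$. There are also loops $b_1$, $b_2$ and $b_3=b_2b_1$ at $X$, of height at most $3T$, with $b_i\approx\tau_iE_{21}$.
\end{lemma}

\begin{proof}
Solve $\rho_1\rho_2=\tau_1$, $\rho_2\rho_3=\tau_2$, $\rho_1\rho_3=\tau_3$. Then $\ell(\rho_i)\geq4T$. Theorem \ref{connect} gives loops of height at most $2T$ with
$$t_1\approx\rho_1\mat0100,\qquad t_2\approx\rho_2\mat1100,\qquad t_3\approx\rho_3\mat1000.$$
Take $g_1=t_1t_2^{-1}$ and $g_2=t_2t_3^{-1}$. For the second statement, apply the first at the frame $Xw$, relabel, and use $wE_{12}w^{-1}=-E_{21}$.
\end{proof}

Suppose that $g_3=g_1g_2$ and $b_3=b_2b_1$ are loops at one frame and that each $g_ib_i$ is good. Then $g_3b_3$ is conjugate to $(b_1g_1)(g_2b_2)$, so \eqref{pants} gives
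\begin{equation}\label{tripods}
[g_3b_3]=[g_1b_1]+[g_2b_2].
\end{equation}

\section{The panted cobordism group with height control}\label{control}

\subsection{Reducing the height}

\begin{proposition}\label{reduce}
Suppose that $0\leq h\leq R-25T$ and $h'\geq h+30T$. Let $\mathcal L\subset\Omega^{h',h'}$ be the subgroup generated by the good curves of height at most $20T$. Then $\mathcal L$ contains every good curve of height at most $h$.
\end{proposition}

\begin{proof}
Call a segment $s$ \emph{admissible} if it is straight of some size $\tau$ with $\ell(\tau)\leq2R-30T$, its endpoints are low, and its height is at most $h+3T$. A \emph{return} for $s$ is an $\eta$-straight segment $b$ from the end of $s$ to its beginning, of size $-e^R/\tau$ and height at most $3T$. Returns exist by Theorem \ref{connect}. Define
$$\mathcal E(s)=[sb]\in\Omega^{h',h'}/\mathcal L.$$
If $s$ has height at most $19T$, then $[sb]\in\mathcal L$ for every return, so $\mathcal E(s)=0$. Otherwise $\ell(\tau)\geq10T$. We then take a straight segment $s'$ of height at most $2T$ with the same endpoints and size as $s$. Lemma \ref{swap} gives $[sb]-[sb']=[s'b]-[s'b']\in\mathcal L$. So $\mathcal E(s)$ does not depend on the return. Here and below, Lemmas \ref{heightbound} and \ref{swap} show that all equations hold at height $h+30T$.

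{\bf Step I.} If $s_1$, $s_2$ and $s_1s_2$ are admissible, then $\mathcal E(s_1s_2)=\mathcal E(s_1)+\mathcal E(s_2)$.

Let $Y$ be the common endpoint of $s_1$ and $s_2$, and let $W$ be a thick frame. Choose a return $b'b''$ for $s_1s_2$ that passes through $W$, where $b'$ and $b''$ are straight, have height at most $2T$, and have sizes with $\ell\geq15T$. Choose straight segments $p:W\to Y$ and $q:Y\to W$, of height at most $2T$, with the same sizes as $b''s_1$ and $s_2b'$ respectively. By Lemma \ref{swap},
$$[(b''s_1)(s_2b')]+[pq]=[b''s_1q]+[ps_2b'].$$
The claim follows because $[pq]\in\mathcal L$, while $qb''$ and $b'p$ are returns for $s_1$ and $s_2$.

{\bf Step II.} We show that $\mathcal E$ vanishes on parabolic segments.

Use the coordinates of $\Gamma_j$, put $\rho=(r_M/\delta)^{1/2}$, and consider the low frame $X_*=\Gamma_ja_\rho$. For $u\in\Lambda_j$, the matrix $n_{u/\rho^2}=a_\rho^{-1}n_ua_\rho$ is a loop at $X_*$. Suppose that $\frac12e^T\leq|u|\leq3e^{h+2T}$. Then $s_u=n_{u/\rho^2}w$ is an admissible segment from $X_*$ to $X_*w$, of size $u/\rho^2$ and height at most $\ln|u|$. We prove $\mathcal E(s_u)=0$ by induction on $|u|$.

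This is clear if $|u|\leq e^{19T}$. Otherwise, write $u=u_3=u_1+u_2$ with $u_1,u_2\in\Lambda_j$ within $r_M$ of $u/2$. Put $\sigma_i=-e^R\rho^2/u_i$. Since $|u|\leq3e^{R-23T}$, Lemma \ref{triangle} gives loops $b_i\approx\sigma_iE_{21}$ at $X_*$ with $b_3=b_2b_1$. Each $w^{-1}b_i$ is a return for $s_{u_i}$. So \eqref{tripods} gives $\mathcal E(s_u)=\mathcal E(s_{u_1})+\mathcal E(s_{u_2})=0$.

{\bf Step III.} Let $s=a_\tau$ be an admissible segment with thick endpoints and height at most $h+2T$. Then $\mathcal E(s)=0$.

Consider an excursion of $s$. It lifts to a geodesic from $x^-\in\C$ to $x^+\in\C$ in the coordinates of some $\Gamma_j$, and its height is $\ln|\zeta/2|$ with $\zeta=x^+-x^-$. Suppose that $|\zeta|\geq e^T$. Put
$$F_-=n_{x^-}n^-_{1/\zeta},\qquad F_+=n_{x^+}n^-_{-1/\zeta}.$$
Then $F_-^{-1}F_+w=a_\zeta$. So $F_-a_\rho$ and $F_+a_\rho w$ are low frames tangent to the excursion, and they are joined along it by $a_{\zeta/\rho^2}$. Choose $v^\pm\in\Lambda_j$ within $r_M$ of $x^\pm$. We have
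$$F_\pm a_\rho=n_{v^\pm}a_\rho\nu_\pm,\qquad\text{where }\nu_\pm=n_{(x^\pm-v^\pm)/\rho^2}\,n^-_{\mp\rho^2/\zeta}=1+O(\delta).$$
Hence $a_{\zeta/\rho^2}=\nu_-^{-1}\,s_u\,(w^{-1}\nu_+w)$ with $u=v^+-v^-$. The outer factors are straight of size $1$. By Steps I and II, $\mathcal E$ vanishes on this piece of $s$.

Cut $s$ at these two frames in every excursion with $|\zeta|\geq e^T$. The remaining pieces have height at most $T$. All products of consecutive pieces are diagonal matrices, hence admissible, so Step I gives $\mathcal E(s)=0$.

{\bf Step IV.} Let $\gamma$ be a good curve of height at most $h$. It is given by a loop $a_{-e^\lambda}=a_{e^{\lambda/2}}a_{-e^{\lambda/2}}$ at a thick frame. By Lemma \ref{split}, it is the sum of two good curves of height at most $h+2T$ with traces $-e^R(1+O(\delta))$. So we may assume that $\gamma$ has these two properties.

Every excursion of $\gamma$ now has length at most $2R-45T$. There are two thick points dividing $\gamma$ into arcs of length at least $31T$. Indeed, we can take the ends of an excursion of length at least $31T$ if there is one, and otherwise the thick points are $31T$-dense. The two arcs give admissible segments $s_1,s_2$ as in Step III. Let $p,q$ be straight segments of height at most $2T$ with the same endpoints and sizes as $s_1,s_2$ respectively. Lemma \ref{swap} gives
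$$[\gamma]=[s_1q]+[ps_2]-[pq]\equiv\mathcal E(s_1)+\mathcal E(s_2)=0\pmod{\mathcal L}.\qedhere$$
\end{proof}

\subsection{The inverse homomorphism}

\begin{proposition}\label{inverse}
There is $H_1=H_1(M,\epsilon)$ such that, for large $R$, there is a homomorphism $\Psi:\Gamma\to\Omega^{H_1,H_1}$ with the following properties.
\begin{enumerate}
\item $\Phi\circ\Psi$ is the abelianization map.
\item $\Psi(A)=[A]$ for every good $A$ whose curve has height at most $20T$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Setup.} Conjugate $\Gamma$ so that the frame $X_0=\Gamma\cdot1$ is thick. The elements of $\Gamma$ are then the loops at $X_0$. Put $\rho=e^{20T}$. Since $\Gamma$ is finitely presented, there is a finite set $\mathscr S\subset\Gamma$ that contains all elements of norm at most $3\rho^2\delta^{-2}$ and such that
$$\Gamma=\langle\mathscr S\ |\ x\cdot y=xy\text{ whenever }x,y,xy\in\mathscr S\rangle.$$
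Choose a unit vector $v\in\C^2$, within $\delta$ of $e_1$, that is not an eigenvector of any $x\in\mathscr S\setminus\{\pm1\}$. Let $\delta_1\leq\delta$ be smaller than $\delta|\det(xv,v)|/\|x\|$ for all these $x$. Theorem \ref{connect} gives $k\in\Gamma$, of height at most $T(M,\delta_1)$, with $\|k-e^{R/8}ve_2^{\top}\|\leq\delta_1e^{R/8}$. Then $k\approx e^{R/8}E_{12}$, and
\begin{equation}\label{conjugate}
k^{-1}xk\approx e^{R/4}\det(xv,v)E_{12}\quad\text{for }x\in\mathscr S\setminus\{\pm1\}.
\end{equation}
Let $H-2$ be the maximum of $22T$, $T(M,\delta_1)$ and the heights of the elements of $\mathscr S$. Put $H_1=H+5T$. This number does not depend on $R$, and all equations below hold at height $H_1$.

{\bf Step I.} We separate the variables in $[gb]$.

Suppose that $e^{R/10}<|\tau|<e^{9R/10}$, and put $\sigma=-e^R/\tau$. Let $\mathscr G_\tau$ be the set of $g\in\Gamma$ of height at most $H$ such that $gw$ is $\eta$-straight of size $\tau$. Let $\mathscr B_\tau$ be the set of $b\in\Gamma$ of height at most $H$ such that $w^{-1}b$ is $\eta$-straight of size $\sigma$. Subject to the height bound, these sets contain all $g\approx\tau E_{12}$ and all $b\approx\sigma E_{21}$ respectively. We call such a $g$ \emph{sharp of size $\tau$}.

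By Lemma \ref{swap}, there are functions $f$ on $\mathscr G_\tau$ and $f'$ on $\mathscr B_\tau$ with $[gb]=f(g)+f'(b)$. By Lemma \ref{triangle}, there are triples $g_1,g_2,g_3=g_1g_2$ in $\mathscr G_\tau$ and $b_1,b_2,b_3=b_2b_1$ in $\mathscr B_\tau$. For any two such triples, \eqref{tripods} says that
$$f(g_1)+f(g_2)-f(g_3)=-\big(f'(b_1)+f'(b_2)-f'(b_3)\big).$$
So both sides equal a constant $\kappa$ that does not depend on the triples. The functions $\psi=f-\kappa$ and $\psi'=f'+\kappa$ satisfy
\begin{equation}\label{separate}
\begin{gathered}
[gb]=\psi(g)+\psi'(b),\\
\psi(g)=[gb_1]+[gb_2]-[gb_3],\qquad\psi'(b)=[g_1b]+[g_2b]-[g_3b].
\end{gathered}
\end{equation}
The triples given by Lemma \ref{triangle} also serve for every $\tau'=\tau(1+O(\delta))$. Hence $\psi(g)$ is defined unambiguously for all sharp $g$, and likewise $\psi'(b)$ for $b\approx\sigma E_{21}$. By \eqref{separate}, $\Phi(\psi(g))$ is the homology class of $g$.

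{\bf Step II.} We establish the relations satisfied by $\psi$.

Let $\mathscr T$ be the connected set of all $(\tau_1,\tau_2,\tau_3)\in(\C^*)^3$ such that
$$e^{R/10}<|\tau_i\tau_j/\tau_m|<e^{9R/10}\quad\text{whenever }\{i,j,m\}=\{1,2,3\}.$$
It is preserved by $\tau_i\mapsto-e^R/\tau_i$. By Lemma \ref{triangle}, each point of $\mathscr T$ is realized by the sizes of sharp elements $g_1,g_2,g_3=g_1g_2$, and there are $b_i\approx(-e^R/\tau_i)E_{21}$ with $b_3=b_2b_1$. By \eqref{tripods} and \eqref{separate},
$$\psi(g_1)+\psi(g_2)-\psi(g_3)=-\big(\psi'(b_1)+\psi'(b_2)-\psi'(b_3)\big).$$
So the left side depends only on the point of $\mathscr T$. It is locally constant, because one triple serves for all nearby points. By Step I, it vanishes when $\tau_1=\tau_2=\tau_3$. Therefore
\begin{equation}\label{additive}
\psi(g_1g_2)=\psi(g_1)+\psi(g_2)
\end{equation}
whenever $g_1,g_2,g_1g_2$ are sharp with sizes in $\mathscr T$.

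If $g$ is sharp of size $\tau$, then $-g$ and $g^{-1}$ are sharp of size $-\tau$. The identities $[(-g)(-b)]=[gb]$ and $[g^{-1}b^{-1}]=-[gb]$ give
$$\psi(-g)-\psi(g)=\psi'(b)-\psi'(-b),\qquad\psi(g)+\psi(g^{-1})=-\psi'(b)-\psi'(b^{-1}).$$
As before, these two expressions are locally constant functions of $\tau$, so they are constants $z$ and $z'$. Replacing $g$ by $-g$ shows that $2z=0$. Adding \eqref{additive} to the same equation for $g_2^{-1}g_1^{-1}$ shows that $z'=2z'$. Thus
\begin{equation}\label{signs}
\psi(-g)=\psi(g)+z,\qquad\psi(g^{-1})=-\psi(g),\qquad\psi'(b^{-1})=-\psi'(b).
\end{equation}

{\bf Step III.} Put $\Psi(1)=0$, $\Psi(-1)=z$, and $\Psi(x)=\psi(k^{-1}xk)$ for the other $x\in\mathscr S$. By \eqref{conjugate}, the sizes that occur have modulus within a bounded factor of $e^{R/4}$. So \eqref{additive} verifies the defining relations of $\Gamma$ that do not involve $\pm1$, and \eqref{signs} verifies the rest. Hence $\Psi$ extends to a homomorphism. Property (1) holds on $\mathscr S$, so it holds on $\Gamma$.

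{\bf Step IV.} We prove (2). Write $A=Fa_{-e^\lambda}F^{-1}$. Choose an integer $n>0$ such that $\mu=e^{\lambda/2n}$ satisfies $\delta^{-1}\leq|\mu|\leq\delta^{-2}$, and put $F_i=Fa_{\mu^i}$. Then $F_{2n}=-AF_0$. For $0\leq i<2n$, Theorem \ref{connect} gives a segment $t_i\approx\rho\mat1010$ from $\Gamma F_i$ to $X_0$, of height at most $21T$. Put $t_{2n}=-t_0$ and $y_i=F_it_i\in\Gamma$, so that $y_{2n}=Ay_0$. For $i<j$, we have
$$x_{ij}=y_i^{-1}y_j=t_i^{-1}a_{\mu^{j-i}}t_j\approx\mp\rho^2\mu^{j-i}E_{21},$$
where the upper sign applies when $j<2n$ and the lower sign when $j=2n$. So for $0<j-i\leq n$, the element $g_{ij}=k^{-1}x_{ij}k$ is sharp of size $\pm e^{R/4}\rho^2\mu^{j-i}$.

We claim that $\Psi(x_{ij})=\psi(g_{ij})$ for $0<j-i\leq n$. If $j=i+1$, then $x_{ij}\in\mathscr S$ and this is the definition. Otherwise, let $m=\lfloor(i+j)/2\rfloor$. For the triple $g_{im},g_{mj},g_{ij}$, the logarithms of the three ratios in the definition of $\mathscr T$ lie in $[R/4,3R/4]$, up to an error independent of $R$. So \eqref{additive} applies, and the claim follows by induction.

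The elements $g_{0n}$ and $g_{n,2n}$ have opposite sizes $\tau$ and $-\tau$, and their product is conjugate to $A$. Choose $b\approx(-e^R/\tau)E_{21}$ of height at most $T$. Then $g_{0n}b$ and $b^{-1}g_{n,2n}$ are good. By \eqref{pants}, \eqref{separate} and \eqref{signs},
$$[A]=[g_{0n}b]+[b^{-1}g_{n,2n}]=\psi(g_{0n})+\psi(g_{n,2n})=\Psi(y_0^{-1}Ay_0)=\Psi(A).\qedhere$$
\end{proof}

\begin{proposition}\label{middle}
If $H_1\leq h\leq R-25T$ and $h+30T\leq h'\leq\infty$, then $\Phi:\Omega^{h,h'}\to H_1(\SO(M);\Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $\Psi$ induces a homomorphism $H_1(\SO(M);\Z)\to\Omega^{h,h'}$ that is a right inverse of $\Phi$. It is surjective by Propositions \ref{reduce} and \ref{inverse}\,(2).
\end{proof}

\section{The panted cobordism group with no height control}\label{nocontrol}

In this section we fix $\epsilon<\epsilon'\leq10^{-2}$ and write $\Omega=\Omega_{R,\epsilon}(M)$. The constants in $O(\cdot)$ may now depend on $M$, $\epsilon$ and $\epsilon'$.

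\subsection{Denominators}
If $g\in\Gamma_j$ and $c(g)\neq0$, then $g$ maps $\{z>1\}$ to a horoball of diameter $|c(g)|^{-2}$. These horoballs are disjoint. So $|c|\geq1$ on $\mathscr C_j$, and for each $K$ only finitely many double cosets of $\{n_u\ |\ u\in\Lambda_j\}$ satisfy $0<|c(g)|\leq K$. We will often use
$$\tr(n_ug)=\tr g+u\,c(g),\qquad c(gn_ug^{-1})=-u\,c(g)^2.$$
In particular, $\mathscr C_j$ contains the nonzero points of a lattice.

\begin{lemma}\label{largec}
There is $K_M\geq1$, independent of $\epsilon$, such that $\gen c=0$ in $D_\epsilon(M)$ whenever $|c|\geq K_M/\epsilon$.
\end{lemma}

\begin{proof}
Since $\mathscr C_j$ contains the nonzero points of a lattice, (D2) identifies all generators from $\mathscr C_j$ with $|c|\geq K_M/\epsilon$ if $K_M$ is large enough. Fix $g$ with $c=c(g)\neq0$. The elements $g$, $n_ug^{-1}$ and $gn_{-u}g^{-1}$ have product $1$, and their lower left entries are $c$, $-c$ and $uc^2$. They satisfy the hypothesis of (D3) when $|u|$ is large. So $\gen{uc^2}=0$.
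\end{proof}

A \emph{denominator} of a good curve $\gamma$ is an element $c(A)\in\mathscr C_j$, for some $j$, where $A\in\Gamma_j$ is a good element representing $\gamma$. The axis of $A$ is a semicircle of radius $|\sinh\lambda/c(A)|$. So every excursion of $\gamma$ determines a denominator $c$, and its height lies in the interval
\begin{equation}\label{topheight}
[\,R-\ln|c|-2,\ R-\ln|c|\,].
\end{equation}
Every denominator with $\ln|c|<R-2$ arises in this way. In particular, all good curves have height at most $R$. Distinct excursions have total length at most $2R+1$, so two distinct denominators $c,c'$ of the same curve satisfy
\begin{equation}\label{unique}
|cc'|\geq e^R/100.
\end{equation}

Put $K=\max\{e^2K_M/\epsilon,\,e^{25T}\}$. From now on, $\mathcal L\subset\Omega$ denotes the subgroup generated by the curves of height at most $R-\ln K$. It contains every curve whose denominators all have modulus at least $K$. By Proposition \ref{middle}, $\Phi$ restricts to an isomorphism on $\mathcal L$. Therefore
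\begin{equation}\label{splitting}
\Omega=\mathcal L\oplus\ker\Phi,\qquad\mathcal L\cong H_1(\SO(M);\Z),\qquad\ker\Phi\cong\Omega/\mathcal L.
\end{equation}

\subsection{The invariant $\Theta$}
By \eqref{unique}, a good curve $\gamma$ has at most one denominator $c$ with $|c|<K$. Put $\Theta(\gamma)=\gen c\in D_{\epsilon'}(M)$ if it has one, and $\Theta(\gamma)=0$ otherwise.

\begin{proposition}\label{theta}
For large $R$, the function $\Theta$ induces a homomorphism $\Omega/\mathcal L\to D_{\epsilon'}(M)$.
\end{proposition}

\begin{proof}
We have $\Theta(\bar\gamma)=-\Theta(\gamma)$ because $c(A^{-1})=-c(A)$. By \eqref{topheight} and Lemma \ref{largec}, $\Theta$ vanishes on the generators of $\mathcal L$. It remains to show that it vanishes on the boundary of a good pair of pants. We may assume that the cuffs are represented by good elements $A,B,C\in\Gamma_j$ with $ABC=1$ and $|c(A)|<K$. Let $t_1,t_2,t_3$ be their traces.

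{\bf Step I.} We can arrange that $c(B)=O(1)$.

Write $A=Fa_\mu F^{-1}$, where $|\mu|$ is comparable to $e^R$. Since $e_1$ is not an eigenvector of $A$, we can multiply $F$ by a diagonal matrix so that $F^{-1}e_1=(p,p)^{\top}$. For $Y\in G$ and $Y'=F^{-1}YF$, we have
$$c(Y)=\det(e_1,Ye_1)=p^2\,(Y'_{21}+Y'_{22}-Y'_{11}-Y'_{12}).$$
Taking $Y=A$ gives $p^2=O(e^{-R})$.

Let $F^{-1}BF=\mat\alpha\beta{\beta'}{\alpha'}$. From $\alpha+\alpha'=t_2$ and $\mu\alpha+\mu^{-1}\alpha'=t_3$, we get $\alpha=O(1)$ and $\alpha'=O(e^R)$, and hence $\beta\beta'=O(e^R)$. Let $Y$ run over the conjugates of $B$ and of $C^{-1}=AB$ by powers of $A$. The diagonal entries of $Y'$ are always $O(e^R)$. The off-diagonal entries run over the pairs $(\mu^m\beta,\mu^{-m}\beta')$ with $m\in\Z$, and for some $m$ both are $O(e^R)$. For this $Y$ we have $c(Y)=O(1)$.

The triple $(A,C,C^{-1}BC)$ also has product $1$ and represents the same curves. Passing to it if necessary, and conjugating by a power of $A$, we get $c(B)=O(1)$.

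{\bf Step II.} Put $c_1=c(A)$, $c_2=c(B)$, $c_3=c(C)=-c(AB)$ and $c_3'=-c(BA)$. None of these is zero, since a loxodromic element of $\Gamma_j$ does not fix $\infty$. Multiplying out the matrices gives
$$c_3+c_3'=-(c_1t_2+c_2t_1),\qquad c_3c_3'=c_1c_2t_3+c_1^2+c_2^2.$$
Eliminating $c_3'$, we obtain the identity of Markov type
\begin{equation}\label{markov}
\frac{t_1}{c_1}+\frac{t_2}{c_2}+\frac{t_3}{c_3}=-\frac{c_1^2+c_2^2+c_3^2}{c_1c_2c_3}.
\end{equation}
Since $c_3c_3'=O(e^R)$, one of the two factors is $O(e^{R/2})$. Passing to the triple $(B,A,(BA)^{-1})$ if necessary, we may assume that $c_3=O(e^{R/2})$. The right side of \eqref{markov} is then $O(e^{R/2})$.

We have $t_i=-e^{R+\theta_i}+O(1)$ with $|\theta_i|<\epsilon$, so $\sum e^{\theta_i}/c_i=O(e^{-R/2})$. As $c_1=O(1)$, we can make this sum zero by changing $\theta_1$ by $O(e^{-R/2})$. So $\gen{c_1}+\gen{c_2}+\gen{c_3}=0$ in $D_{\epsilon'}(M)$ by (D3). Finally, \eqref{unique} shows that all other denominators of the three cuffs have modulus larger than $K$. Together with Lemma \ref{largec}, this shows that the values of $\Theta$ on the cuffs are $\gen{c_1}$, $\gen{c_2}$ and $\gen{c_3}$.
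\end{proof}

\subsection{Realizing the relations}

\begin{proposition}\label{xi}
For large $R$, every $c\in\mathscr C_j$ with $|c|<K$ is a denominator of a good curve. There is a surjective homomorphism $\Xi:D_\epsilon(M)\to\Omega/\mathcal L$ that sends $\gen c$ to the class of any such curve.
\end{proposition}

\begin{proof}
By Lemma \ref{largec}, we get a presentation of $D_\epsilon(M)$ by deleting all generators with $|c|\geq K$ from the relations (D1)--(D3). Only finitely many distinct relations remain. For each of them, fix an original relation that gives rise to it, together with the data $\theta$, $\theta_i$ and $g_i$ in Definition \ref{defD}. Let $K'\geq K$ bound all $|c|$ that occur in these original relations.

Fix representatives for the finitely many double cosets with $0<|c(g)|\leq K'$. Every good element $A\in\Gamma_j$ with $|c(A)|\leq K'$ is conjugate to $n_ug$, where $u\in\Lambda_j$ and $g$ is a representative with $c(g)=c(A)$.

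{\bf Step I.} Let $g,g'\in\Gamma_j$ be representatives. If $A=n_ug$ and $A'=n_{u'}g'$ are good and $|u-u'|\leq e^{R/2}$, then $[A]\equiv[A']\pmod{\mathcal L}$.

For $v\in\Lambda_j$, the element $A\cdot n_vA'^{-1}n_{-v}$ is conjugate to
$$P=n_x\,g\,n_v\,g'^{-1},\qquad\text{where }x=u-u'-v.$$
We have $\tr P=-c(g)c(g')\,xv+O(1+|x|+|v|)$. The quadratic equation $c(g)c(g')\,v(u-u'-v)=e^R$ has roots of modulus $O(e^{R/2})$. Let $v$ be a lattice point nearest to a root. Then $\tr P=-e^R+O(e^{R/2})$, so $P$ is good, and $[A]-[A']=[P]$ by \eqref{pants}. The four factors of $P$ are loops at the frame $\Gamma_j\cdot1$ of height at most $R/2+O(1)$. By Lemma \ref{heightbound}, $[P]\in\mathcal L$.

{\bf Step II.} Fix a representative $g$, and put $c=c(g)$. The element $n_ug$ is good exactly when the lattice point $u$ is of the form
$$u(\lambda)=-(2\cosh\lambda+\tr g)/c,\qquad|\lambda-R|<\epsilon.$$
The derivative of $u(\lambda)$ has modulus between $e^R/(2K')$ and $1.1e^R$. In particular, such lattice points exist. Starting from any of them, move $\lambda$ radially to $R$ in steps of at most $\frac12e^{-R/2}$, the first of exactly this length unless we reach $R$, and round each $u(\lambda)$ to a nearest lattice point. Rounding changes $\lambda$ by $O(e^{-R})$, so all the resulting elements are good. Consecutive lattice points differ by at most $e^{R/2}$. By Step I, the class of $n_ug$ in $\Omega/\mathcal L$ does not depend on $u$.

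Suppose that $g'$ is another representative, with $c(g')=e^\theta c$ and $|\theta|<2\epsilon$. Let $u$ be a lattice point nearest to $-e^{R-\theta/2}/c$. For large $R$, both $n_ug$ and $n_ug'$ are good, so they have the same class by Step I. The case $\theta=0$ shows that all good curves with denominator $c$ have the same class $\Xi(c)\in\Omega/\mathcal L$. The general case verifies the chosen relations of type (D2). Reversing the orientation verifies (D1).

{\bf Step III.} Consider a chosen relation of type (D3). The three numbers $-e^{R+\theta_i}/c_i$ have sum zero. So there are $v_1,v_2,v_3\in\Lambda_j$ with
$$v_i-v_{i+1}=-e^{R+\theta_i}/c_i+O(1),\qquad i\in\Z/3\Z.$$
The elements $A_i=n_{v_i}g_in_{-v_{i+1}}$ have product $1$ and traces $-e^{R+\theta_i}+O(1)$. They are therefore good, and $c(A_i)=c_i$. Hence $\Xi(c_1)+\Xi(c_2)+\Xi(c_3)=0$.

If $K\leq|c|\leq K'$, then by \eqref{unique} all denominators of a curve with denominator $c$ have modulus at least $K$, so $\Xi(c)=0$. Thus $\Xi$ respects our finite presentation of $D_\epsilon(M)$. It is surjective because every curve outside $\mathcal L$ has a denominator of modulus less than $K$.
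\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
The composition $\Theta\circ\Xi$ sends $\gen c$ to $\gen c$. So the first statement follows from \eqref{splitting} and Propositions \ref{theta} and \ref{xi}.

For the second statement, fix $\epsilon_1>0$. For $\epsilon\geq\epsilon_1$, the group $D_\epsilon(M)$ is generated by the finitely many $\gen c$ with $|c|<K_M/\epsilon_1$. After the other generators are deleted, its relations belong to a fixed finite list, and the set of relations increases with $\epsilon$. So for all but finitely many $\epsilon\geq\epsilon_1$, there is $\epsilon'>\epsilon$ such that $D_\epsilon(M)\to D_{\epsilon'}(M)$ is an isomorphism. For these $\epsilon$, the map $\Xi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $C_M=\ln K_M+2$ and $h_0=\max\{H_1,30T\}$. If $h\leq R-25T$, we apply Proposition \ref{middle}. Otherwise $h'>R$, so there is no restriction on the pants, and $\Omega^{h,h'}$ is a subgroup of $\Omega$ that contains $\mathcal L$. By \eqref{topheight}, every denominator of a curve of height at most $h$ has modulus at least $K_M/\epsilon$. By Lemma \ref{largec} and Proposition \ref{xi}, such a curve lies in $\mathcal L$. Hence $\Omega^{h,h'}=\mathcal L$, and \eqref{splitting} completes the proof.
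\end{proof}

\section{Nontriviality of the extra summand}\label{examples}

Call $c_1,c_2,c_3\in\mathscr C_j$ an \emph{exact triple} if they satisfy the hypothesis of (D3) with $\theta_1=\theta_2=\theta_3=0$. For an arbitrary relation of type (D3), relabel the entries so that $|c_1|\leq|c_2|\leq|c_3|$. Then
\begin{equation}\label{approx}
\Big|\frac1{c_1}+\frac1{c_2}+\frac1{c_3}\Big|\leq\frac{4\epsilon}{|c_1|},\qquad\text{and hence}\qquad|c_2|\leq3|c_1|.
\end{equation}

\begin{lemma}\label{exact}
Let $f$ be a function from $\mathscr C_j$ to an abelian group. Then $\gen c\mapsto f(c)$, extended by zero to the other cusps, defines a homomorphism on $D_\epsilon(M)$ for all small $\epsilon$ if and only if $f$ is odd, has finite support, and has sum zero on every exact triple.
\end{lemma}

\begin{proof}
The conditions are necessary by Lemma \ref{largec}. Conversely, suppose that they hold and that $f$ is supported in $\{|c|\leq X\}$. Since $\mathscr C_j$ is discrete, $f$ respects (D2) for small $\epsilon$. In a relation (D3) we may assume that $|c_1|\leq X$, which leaves finitely many pairs $(c_1,c_2)$ by \eqref{approx}. If $c_2=-c_1$, then $|c_3|\geq|c_1|/4\epsilon>X$, and $f$ respects the relation because it is odd. Otherwise $|1/c_1+1/c_2|$ is bounded below, so $c_3$ is bounded for small $\epsilon$. This leaves finitely many triples, and for small $\epsilon$ only the exact ones satisfy \eqref{approx}.
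\end{proof}

\begin{lemma}\label{units}
If $M$ has integral traces, then the ratios $c_i/c_m$ in an exact triple are units in the trace field. If $M$ is arithmetic, they are roots of unity.
\end{lemma}

\begin{proof}
The ratios lie in the trace field because $u\,c(g)=\tr(n_ug)-\tr g$. Conjugate $\Gamma$ so that its entries are algebraic integers \cite[Section 5.2]{MR}, and let $\xi$ be a vector with algebraic entries that represents the cusp. Up to a constant factor, $c(g)=\det(\xi,g\xi)$. The vectors $\xi_1=\xi$, $\xi_2=g_1\xi$ and $\xi_3=g_1g_2\xi$ therefore satisfy
$$c_2\xi_1+c_3\xi_2+c_1\xi_3=0.$$
For any non-archimedean absolute value $|\cdot|_v$ on $\overline{\mathbb Q}$, these three vectors have the same maximum norm. So the largest of the $|c_i|_v$ is attained at least twice. Since $\sum1/c_i=0$, the smallest is also attained at least twice. Thus all three are equal, and the ratios are units.

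If $M$ is arithmetic, it has integral traces. After conjugation, its group consists of scalar multiples of matrices over an imaginary quadratic field, and its cusps are defined over that field \cite[Chapter 8]{MR}. So $(c_i/c_m)^2$ is a unit in that field, and hence a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $c_0\in\mathscr C_j$, define $f_{c_0}(c)=1/c$ if $c/c_0$ is a root of unity, and $f_{c_0}(c)=0$ otherwise. This function is odd and has finite support.

{\bf Part (2).} If $M$ is arithmetic, then $f_{c_0}$ has sum zero on exact triples by Lemma \ref{units}. Under the other hypothesis there are no exact triples, since $-c_1/c_2$ and $-c_1/c_3$ would be units with sum $1$. Infinitely many of the functions $f_{c_0}$ have pairwise disjoint supports. So the rank tends to infinity by Lemma \ref{exact}.

{\bf Parts (1) and (3).} Represent a cusp by $\xi\in\mathcal O^2$, and rescale $\mathscr C_j$ so that it consists of the nonzero numbers $\det(\xi,g\xi)\in\mathcal O$. Put $X=(100\epsilon)^{-1/3}\geq1$. We claim that $f_{c_0}$ defines a homomorphism on $D_\epsilon(M)$ whenever $|c_0|\leq X$.

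A relation (D2) involving some $|c|\leq X$ is trivial, because $|c-c'|\leq3\epsilon X<1$. Consider a relation (D3) with $|c_1|\leq X$. If $c_2=-c_1$, then $|c_3|\geq1/4\epsilon>X$, and we are done. Otherwise $|1/c_1+1/c_2|\geq1/(3X|c_1|)$, so $|c_3|\leq4X^2$ by \eqref{approx}. Using \eqref{approx} again,
$$|c_1c_2+c_2c_3+c_3c_1|\leq4\epsilon|c_2c_3|\leq48\epsilon X^3<1.$$
The left side is the modulus of an element of $\mathcal O$, so the triple is exact. This proves the claim.

The figure-eight knot group is generated by $n_1$ and $n^-_\omega$, where $\omega$ is a root of unity in $\mathbb Q(\sqrt{-3})$ \cite{Ril}. Taking $c_0=\omega$ proves (1).

In general, $\mathscr C_j$ contains the nonzero points of a lattice, and each $f_{c_0}$ is supported on at most six points. This gives the bound on the rank in (3). Now apply the claim with $\epsilon'=2\epsilon$ in place of $\epsilon$, and choose $c_0$ with $X/2\leq|c_0|\leq X$. Let $A$ be a good element whose curve has denominator $c_0$. By \eqref{topheight} and \eqref{unique}, this curve has height at most $R-\frac13\ln\frac1\epsilon+C$. For $h'\geq h$ above this bound, $[A]-\Psi(A)\in\Omega^{h,h'}$ lies in the kernel of $\Phi$. It is nonzero because $\Theta$ maps it to $\gen{c_0}\neq0$.

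{\bf Part (4).} Take a loxodromic element of $\Gamma_j$ whose fixed points satisfy $x^+-x^-\notin\Lambda_j$. Such an element exists because pairs of fixed points are dense. Let $g$ be a high power of it, and write
$$g=n_pw_cn_q,\qquad w_c=\mat0{-1/c}c0,\qquad c=c(g).$$
As the power grows, $|c|\to\infty$ and $p+q\to x^+-x^-$. So we may assume that $|cy|\geq10$ for all $y$ in $\Lambda_j\setminus\{0\}$ and in $\Lambda_j\pm(p+q)$.

Let $\Gamma_0$ be generated by $g$ and the stabilizer of $\infty$. Up to sign and outer factors $n_x$, each element of $\Gamma_0$ outside this stabilizer is a product
$$w_{\pm c}\,n_{y_1}w_{\pm c}\cdots n_{y_{m-1}}w_{\pm c}\qquad\text{with }|cy_i|\geq10.$$
The lower left entries $z_i$ of its partial products satisfy $z_0=0$, $z_1=\pm c$ and $z_{i+1}=\pm cy_iz_i\pm z_{i-1}$. Hence $|z_{i+1}|\geq9|z_i|$. So $\pm c$ are the only nonzero lower left entries in $\Gamma_0$ of modulus less than $9|c|$.

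Only finitely many double cosets in $\Gamma_j$ have a nonzero lower left entry of modulus less than $9|c|$. Finitely generated subgroups of $\pi_1(M)$ are separable \cite{Agol,Wise}. So some finite index subgroup $\Gamma'\supset\Gamma_0$ misses all of these double cosets that are not contained in $\Gamma_0$. Let $M'$ be the corresponding cover. At its cusp $\infty$, define $f(\pm c)=\pm1$ and $f=0$ elsewhere.

The function $f$ respects (D1) and (D2). In a relation (D3) that involves $\pm c$, we have $c_1=\pm c$, and then $c_2=\pm c_1$ by \eqref{approx}. The case $c_2=c_1$ contradicts \eqref{approx}, since $|c_3|\geq|c|$. If $c_2=-c_1$, then $|c_3|\geq25|c|$, so $f$ respects the relation. Thus $f$ defines a surjection $D_\epsilon(M')\to\Z$ for every $\epsilon\leq10^{-2}$.
\end{proof}

\end{document}
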